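\documentclass[12pt]{article}
\usepackage{amsthm, amsfonts, amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Adiabatic Cycles and Fermi Acceleration in\\ Ergodic Partially Integrable Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
We show that, in contrast with the non-integrable and the completely integrable cases, ergodicity does not provide a partially integrable Hamiltonian system with adiabatic invariants that depend on the frozen system alone. A slow cycle of systems that are ergodic on almost every common level of $k$ commuting integrals preserves a volume form and a vector field on the space of levels. For every $k\geq 2$ we prove that, for cycles starting at $k$ isotropic oscillators of suitable dimensions, there is no other restriction: every embedding that preserves these two objects is a limit of return maps of such cycles. In particular, ergodicity at every moment of time is compatible with exponential growth of energy.
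\end{abstract}

\section{Introduction}

Let a Hamiltonian system be driven by a {\em slowly varying parameter}:
\begin{equation}\label{full}
\frac{dq}{dt}=\partial_pH(y;\theta),\qquad \frac{dp}{dt}=-\partial_qH(y;\theta),\qquad \frac{d\theta}{dt}=\varepsilon .
\end{equation}
Here $y=(q,p)\in\R^{2n}$, all functions are $C^\infty$, and $\varepsilon$ is small. Suppose that for each fixed $\theta$ the {\em frozen system} has $k$ independent integrals in involution, $\bH=(H_1,\dots,H_k)$, with compact common levels $\M_{h,\theta}=\{\bH(\cdot\,;\theta)=h\}$. It will be convenient to choose them so that
$$H=H_1+\dots+H_k .$$
The volume of a level and the Liouville average over it are given by
$$\rho(h,\theta)=\int\delta(h-\bH)\,dy,\qquad \av{f}=\frac1\rho\int f\,\delta(h-\bH)\,dy .$$
If the frozen system is ergodic on almost every level, then by Anosov's theorem \cite{An,LM} the values of the integrals follow, for most initial conditions, the {\em averaged system}
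\begin{equation}\label{avs}
\frac{dh}{d\theta}=\av{\partial_\theta\bH}.
\end{equation}

The classical {\em adiabatic invariants} are integrals of (\ref{avs}) that can be computed from the frozen system, with no knowledge of its history. This is why they control the effect of a {\em cycle}, that is, of a periodic change of $\bH$. For $k=1$ the invariant is the volume enclosed by the energy level \cite{An,Ka}, and every ergodic cycle restores the initial energy. For $k=n$ the invariants are the actions, and a cycle can only change the basis of loops used to define them (see \cite{Mo,TC} on such discrete holonomy).

Much less is known for $1<k<n$. Rugh \cite{Ru} found an invariant for the case where all the integrals but one are independent of $\theta$; the case of parameter-dependent integrals was left open, see \cite{Ad}. Recently Khodaeian, Kourliouros and Turaev \cite{KKT} set out to construct geometric invariants in general. They proved that, under ergodicity, the integrals of $p\,dq\wedge(dp\wedge dq)^{n-k}$ over closed submanifolds of the levels are adiabatic invariants, and suggested that a wider geometric structure may lie behind this fact. Their actions depend on the topology of the levels and can all vanish, as they do for two uncoupled subsystems with several degrees of freedom each. So the basic question remains: {\em does ergodicity always supply a partially integrable system with adiabatic invariants, and what can an ergodic cycle do to the values of the integrals?}

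We answer the first part in the negative, and the second part completely, up to approximation, for cycles that start at a system of uncoupled oscillators. The results are as follows.

The averaged system always preserves the volume form $\rho\,dh$. We show that under ergodicity it also preserves a vector field $Z$, the average of the dilation field of $\R^{2n}$, see Theorem \ref{twoinv}. Our main result, Theorem \ref{main}, says that {\em for $k\geq2$ nothing else is preserved}. Namely, for $k$ isotropic oscillators with $n_1\geq 6$ and $n_2,\dots,n_k\geq 2$ degrees of freedom, {\em an embedding of a convex cone of levels is a limit of return maps of ergodic cycles if and only if it preserves $\rho\,dh$ and $Z$}. The cycles can be taken of arbitrarily small amplitude. Such maps form an infinite-dimensional family and take any level to any other one. Hence, whenever $k\geq2$ and $n\geq 2k+4$, no definition of actions can give a non-trivial adiabatic invariant for all partially integrable systems.

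As a consequence, {\em there are periodically driven systems, ergodic on almost every level in the region of motion at every moment of time, whose energy at least doubles with each period}, see Theorem \ref{fermi}. This may be compared with the theory of exponential Fermi acceleration \cite{GRT,PT}, where the growth is caused by a violation of ergodicity during part of the period and comes with a growth of entropy. In our examples the averaging is valid throughout, and the slow evolution is deterministic and reversible.

The mechanism is simple. We change one integral at a time, while the other $k-1$ generate a torus symmetry. Each such step preserves Rugh's invariant. However, the invariants of different steps do not match, and a closed chain of steps has a non-trivial return map. This resembles the quantum acceleration by creation and destruction of a symmetry found by Turaev \cite{Tu}. The main work is to make all the steps ergodic. Katok \cite{K73} constructed individual ergodic Hamiltonians near harmonic oscillators, but his method needs Liouville frequencies, whereas our frequencies must vary smoothly with $\theta$. We use partial hyperbolicity instead.

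Let us also say what is not claimed. Our Hamiltonians are $C^\infty$ but not analytic. They have a set of non-ergodic levels of measure zero, as is allowed in \cite{An,KKT} and as happens for resonant tori when $k=n$. Finally, the growth of energy lasts forever in the averaged system, while for the full system we prove it for any given number of periods as $\varepsilon\to0$.

\section{Return maps of the averaged slow system.}

We write $\partial_j=\partial/\partial h_j$, $|h|=\sum|h_j|$ and $\R_+=(0,\infty)$. The Hamiltonian vector field of $f$ is $X_f=\{\cdot\,,f\}$.

\begin{definition}
A cycle is a family $\bH(y;\theta)$ of $k$ functions in involution, $1$-periodic in $\theta$, together with a $1$-periodic open set $U\subset\R^k\times\R$ over which the map $(y,\theta)\mapsto(\bH,\theta)$ is a proper surjective submersion. The cycle is ergodic if the flow of $H$ is ergodic on $\M_{h,\theta}$ for almost every $(h,\theta)\in U$. Its return map takes $h(0)$ to $h(1)$ for the solutions of (\ref{avs}) that stay in $U$.
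\end{definition}

Let $L=\frac12\,y\cdot\partial_y$, and put
$$Z=\sum_j\av{LH_j}\,\partial_j .$$
This field depends on the frozen system only. For $k=n$ it is the Euler field in the action variables.

\begin{theorem}\label{twoinv}
The flow of (\ref{avs}) preserves the volume form $\rho\,dh$. If the frozen system is ergodic on $\M_{h,\theta}$ for a dense set of $(h,\theta)\in U$, then it also preserves $Z$.
\end{theorem}

\begin{proof}
We sum over the repeated index $j$. For any smooth $f$, differentiation under the integral sign and the identity $\operatorname{div}L=n$ give
$$\partial_\theta(\rho\av f)+\partial_j(\rho\av{f\,\partial_\theta H_j})=\rho\av{\partial_\theta f},\qquad
\partial_j(\rho\av{f\,LH_j})=\rho\av{Lf+nf}.$$
The first equality with $f=1$ is the invariance of $\rho\,dh$. Put
$$D=\partial_\theta+\av{\partial_\theta H_j}\partial_j,\qquad u_j=\partial_\theta H_j-\av{\partial_\theta H_j},\qquad w_j=LH_j-\av{LH_j}.$$
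Subtracting from each equality its case $f=1$ multiplied by $\av f$, we get
$$\rho\,D\av f=\rho\av{\partial_\theta f}-\partial_j(\rho\av{fu_j}),\qquad \rho\,Z\av f=\rho\av{Lf}-\partial_j(\rho\av{fw_j}).$$
Take $f=LH_i$ in the first formula and $f=\partial_\theta H_i$ in the second. Then
$$\rho\,[D,Z]_i=\partial_j\big(\rho\,\av{u_iw_j-u_jw_i}\big).$$
By continuity, it suffices to show that $\av{u_iw_j-u_jw_i}=0$ on every ergodic level.

The functions $H_i(e^{s/2}y;\theta)$ are in involution for all $s$ and $\theta$. Differentiating this fact gives $X_iu_j=X_ju_i$ and $X_iw_j=X_jw_i$, where $X_i=X_{H_i}$. Let $\Phi^t$ be the flow of $H$, let $u=u_1+\dots+u_k$, and define, in the spirit of \cite{RB},
$$S_T=-\int_0^T(1-t/T)\;u\circ\Phi^t\,dt .$$
Since $X_iu=X_Hu_i$, we have $X_iS_T=u_i-\frac1T\int_0^Tu_i\circ\Phi^t\,dt$. By ergodicity this tends to $u_i$ in $L^2$. The fields $X_i$ preserve the Liouville measure, so
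$$\av{u_iw_j-u_jw_i}=\lim_{T\to\infty}\av{S_T\,(X_jw_i-X_iw_j)}=0. \qedhere$$
\end{proof}

From now on we fix
$$k\geq2,\qquad n_1\geq6,\qquad n_2,\dots,n_k\geq2,\qquad n=n_1+\dots+n_k .$$
We write $y=(y_1,\dots,y_k)$ with $y_i\in\C^{n_i}$, and let $\bE=(E_1,\dots,E_k)$, where $E_i=\frac12\|y_i\|^2$. For these uncoupled oscillators, $Z=\sum h_j\partial_j$ and $\rho$ is a constant multiple of $\rho_0=\prod h_i^{n_i-1}$.

\begin{theorem}\label{main}
Let $\mathcal C\subset\R^k_+$ be an open convex cone and $g:\mathcal C\to\R_+^k$ a smooth embedding. The following conditions are equivalent.
\begin{enumerate}
\item[(a)] On every compact subset of $\mathcal C$, the map $g$ is a $C^\infty$ limit of return maps of ergodic cycles with $\bH(\cdot\,;0)=\bE$.
\item[(b)] The map $g$ preserves the volume form $\rho_0\,dh$, and $g(th)=t\,g(h)$ for $t>0$.
\end{enumerate}
Moreover, for any $r$, the cycles in (a) can be chosen so that $\bH-\bE$ is the sum of a quadratic map with arbitrarily small coefficients and a map with arbitrarily small $C^r$ norm.
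\end{theorem}

To describe the maps in (b), use the coordinates
$$x_j=(h_j/h_1)^{n_j},\qquad j=2,\dots,k,$$
on the space $\R_+^{k-1}$ of rays. Up to a constant factor, $\rho_0\,dh=h_1^{n-1}dh_1\,dx$. So (b) means that
\begin{equation}\label{lift}
g:\ (h_1,x)\mapsto\big(h_1\,(\det D\hat g(x))^{-1/n},\ \hat g(x)\big),
\end{equation}
where $\hat g$ is an {\em arbitrary} orientation-preserving embedding. These maps take any point of $\R_+^k$ to any other. Therefore, {\em if a quantity $J(\bH,h)$ is determined by the frozen system and its level, is continuous in $h$, and is an integral of (\ref{avs}) for every ergodic cycle, then $J(\bE,h)$ does not depend on $h$}.

\begin{proof}
Theorem \ref{twoinv} shows that (a) implies (b). Let us prove the converse.

For $c>0$ let $B_c=\{h:\ h_i>c|h|\text{ for all }i\}$. All our systems will satisfy
\begin{equation}\label{near}
|\bH-\bE|\leq\epsilon_0\|y\|^2,\qquad \|d_y(\bH-\bE)\|\leq\epsilon_0\|y\|,
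\end{equation}
with $\epsilon_0$ small depending on $c$. For $h\in B_c$, the equation $\bH=h$ then forces $|\bE-h|<c|h|/2$. In this ball, and for fixed directions $y_i/\|y_i\|$, the map $\bE\mapsto\bH$ is $C^1$-close to the identity. Hence {\em the levels over $B_c$ are regular, and each is a smooth graph over the product of spheres $\prod S^{2n_i-1}$.}

Let $s_m$ be the action $\frac12|z|^2$ of the last coordinate $z$ of $y_m$, minus $E_m/n_m$. For a small $k\times k$ matrix $\lambda$, define commuting functions $\bF=(F_1,\dots,F_k)$ by
\begin{equation}\label{lin}
F_i=E_i+\sum_m\lambda_{im}s_m .
\end{equation}
A {\em staircase} is a polygonal loop in the space of matrices, based at $\lambda=0$, with edges parallel to the coordinate axes. It defines a cycle, which is not ergodic. Its return map does not depend on the parametrisation.

\begin{lemma}\label{stairs}
Let $g$ satisfy (b) and let $K\subset\mathcal C$ be compact. There is $c>0$ such that, for every $\epsilon>0$, the map $g|_K$ is a $C^\infty$ limit of return maps of staircases in $\{\|\lambda\|<\epsilon\}$ with rational vertices, for which the solutions of (\ref{avs}) starting in $K$ stay in $B_{2c}$.
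\end{lemma}

\begin{lemma}\label{ergodize}
Let $\lambda(\theta)$ be a smooth path of matrices on an open interval $\Theta_0$, sufficiently small depending on $c$, in which all rows except the $i$-th are constant and rational. Let $W\subset\R^k\times\Theta_0$ be open, and $\mathcal W=\{(y,\theta):\ y\neq0,\ (\bF(y;\theta),\theta)\in W\}$. For any $r\geq 2$ there is a smooth function $P$ on $\R^{2n}\times\R$, with arbitrarily small $C^r$ norm, such that:
\begin{enumerate}
\item[(i)] $P$ vanishes with all derivatives outside $\mathcal W$, and $\{P,F_j\}=0$ for $j\neq i$;
\item[(ii)] if $H_i=F_i+P$ and $H_j=F_j$ for $j\ne i$, then for every $\theta$ the flow of $H$ is ergodic on $\M_{h,\theta}$ for almost every $h\in B_c$ with $(h,\theta)\in W$.
\end{enumerate}
\end{lemma}

We first derive the theorem from the two lemmas. Take a staircase from Lemma \ref{stairs}, with $N$ edges. Parametrise it smoothly and periodically, so that $\lambda(\theta)$ rests at the $l$-th vertex for $|\theta-l/N|\leq2\tau$, with a small $\tau>0$. Consider the {\em walls}
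\begin{equation}\label{walls}
\theta=l/N+\tau_l\tanh(h_1+\dots+h_k),\qquad \tau_l=\tau_{l+N}\in\{0,\tau\}.
\end{equation}
For the present theorem we take $\tau_l=0$; tilted walls will be used in Theorem \ref{fermi}. Let $W_l$ be the open region between the walls $l$ and $l+1$. Only one row of $\lambda$ varies there, and Lemma \ref{ergodize} gives a function $P_l$. Add each $P_l$ to the corresponding component of $\bF$, periodically in $\theta$, and call the result $\bH$. We may assume that $|P_l|\leq\epsilon'\|y\|^2$, with $\epsilon'$ as small as we wish, and that (\ref{near}) holds.

The sets $\mathcal W_l$ are disjoint, so the components of $\bH$ are in involution. Let $h\in B_c$ and $(h,\theta)\in W_l$. The level of the system perturbed by $P_l$ alone lies in $\mathcal W_l$, because $P_l=0$ elsewhere. So it is contained in the level of $\bH$, and the two coincide since both are graphs. In the same way, the levels of $\bH$ over the walls are those of $\bF$. Thus $\bH$ is an ergodic cycle with $U=B_c\times\R$.

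It remains to check that the perturbation does not change the return map. On the levels over a wall we have $\partial_\theta\bH=0$, so the solutions of (\ref{avs}) cross the walls transversally and in one direction. In $W_l$, where only the $i$-th integral varies, consider Rugh's function \cite{Ru}
$$J(h,\theta)=\int_{F_i+P_l\leq h_i}\ \prod_{j\neq i}\delta(h_j-F_j)\,dy ,$$
and let $J_0$ be the same integral without $P_l$. On the domain of integration, $|\bE|\leq2|h|$ and $E_j\geq c|h|/2$ for $j\neq i$. So this domain is compact, the differentials $dF_j$, $j\neq i$, are independent on it, and $J$ is smooth. We have
$$\partial_iJ=\rho>0,\qquad \partial_\theta J=-\rho\,\av{\partial_\theta H_i}.$$
Hence the averaged system for $\bH$ preserves $J$ and the $h_j$ with $j\neq i$, while that for $\bF$ preserves $J_0$ and the same $h_j$.

The value of $J$ lies between the values of $J_0$ with $h_i$ replaced by $h_i\pm4\epsilon'|h|$. So the solutions of the two systems that start at the same point of a wall differ by $O(\epsilon'|h|)$ in $W_l$. In particular, those we consider stay in $B_c$. On the walls $J=J_0$, because the boundary of the domain of integration does not move when $P_l$ is replaced by $tP_l$, $0\leq t\leq1$. Near a wall the solution for $\bF$ is constant, and $J_0$ is independent of $\theta$ and strictly increasing in $h_i$. Therefore the two solutions meet the next wall {\em at the same point}. Since $\tau_0=0$, we have $\bH(\cdot\,;0)=\bE$, and the return maps for $\bH$ and $\bF$ coincide on $K$. This proves the theorem, given the lemmas. Lemma \ref{ergodize} is proved in the next section.

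\medskip
\textit{Proof of Lemma \ref{stairs}.}
A change of the entry $\lambda_{im}$ moves $(\lambda,h)$ along the vector field $\partial_{\lambda_{im}}+\av{s_m}\partial_i$, which is defined over any $B_c$ for small $\lambda$. These fields commute with the dilations of $h$. By the first part of Theorem \ref{twoinv}, the return maps of staircases have the form (\ref{lift}). So it is enough to approximate $\hat g$. The rationality of the vertices can be achieved at the end by a small perturbation.

We use the bracket method of control theory, cf.\ \cite{AC}. Call a vector field $\xi$ on $\R_+^{k-1}$ {\em attainable} if the following holds. Whenever the orbits of a compact set stay in an open set $G\Subset\R_+^{k-1}$ up to a time $t$, the time-$t$ map on this compact set is a $C^\infty$ limit of return maps of arbitrarily small staircases, along which the rays stay in $G$.

If $g_\tau=\mathrm{id}+\tau\xi+o(\tau)$ in $C^\infty$ on compact sets, then the iterates of $g_{t/N}$ follow the orbits of $\xi$, and $(g_{t/N})^N$ tends to the time-$t$ map in $C^\infty$. Applying this to products and commutators of flows, we see that the attainable fields form a closed Lie algebra $\mathfrak g$. Commutators of coordinate segments are staircases, so for the same reason $\mathfrak g$ contains the projections to the rays of the iterated brackets of the fields $\partial_{\lambda_{im}}+\av{s_m}\partial_i$ at $\lambda=0$. We claim that $\mathfrak g$ contains all vector fields.

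Fix $m$ and let only the $m$-th column $\lambda\in\R^k$ be non-zero. Put $D_i=\partial_{\lambda_i}+\av{s_m}\partial_i$. On the level $\bE=h$, the actions of the coordinates of $y_m$ are uniformly distributed on a simplex. So the first three moments of $s_m$ are
$$\mu_1=0,\qquad \mu_2=\frac{n_m-1}{n_m^2(n_m+1)}\,h_m^2,\qquad \mu_3=\frac{2(n_m-1)(n_m-2)}{n_m^3(n_m+1)(n_m+2)}\,h_m^3 .$$
Expanding $\delta(h-\bE-\lambda s_m)$ in powers of $\lambda$, we find
$$\av{s_m}=\rho_0^{-1}\Big(-(\lambda\cdot\partial)(\rho_0\mu_2)+\tfrac12(\lambda\cdot\partial)^2(\rho_0\mu_3)\Big)+O(\|\lambda\|^3).$$
With the notation $\xi_{ij}[f]=\rho_0^{-1}\big(\partial_i(\rho_0f)\,\partial_j-\partial_j(\rho_0f)\,\partial_i\big)$, this gives at $\lambda=0$
$$[D_i,D_j]=-\xi_{ij}[\mu_2],\qquad [D_j,[D_i,D_j]]=\xi_{ij}\big[\rho_0^{-1}\partial_j(\rho_0\mu_3)\big].$$
Take $i=1$ and $j\neq1$. Use the first formula with $m=j$ and $m=1$, and the second with $m=1$. As $n_1>2$ and $n_j>1$, we obtain the fields $\xi_{1j}[f]$ with $f=h_j^2$, $h_1^2$ and $h_1^3/h_j$. By Euler's identity, they act on $z=h_1/h_j$ as
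$$\dot z=-(n_1+n_j)\,f/h_j^2 .$$
The fields $\partial_z$, $z^2\partial_z$, $z^3\partial_z$ generate all polynomial fields on the line. A vector field in the $(h_1,h_j)$-plane that commutes with dilations and preserves $h_1^{n_1-1}h_j^{n_j-1}dh_1dh_j$ is determined by its action on $z$. So all such fields are attainable. If $\dot x_j=f(x_j)$ for one of them, then $\dot h_1/h_1=-f'(x_j)/(n_1+n_j)$. Thus $\mathfrak g$ contains, for every smooth $f$, the field
$$\eta_{j,f}=f(x_j)\,\partial_{x_j}+\frac{f'(x_j)}{n_1+n_j}\sum_{l\neq1,j}n_lx_l\,\partial_{x_l}.$$
This proves the claim for $k=2$.

Let $k\geq3$. Then $\mathfrak g$ contains $\eta_{l,1}=\partial_{x_l}$, and so it contains $[\partial_{x_l},\eta_{j,f}]$ for $l\neq j$, which is a non-zero multiple of $f'(x_j)\partial_{x_l}$. In particular, $\mathfrak g\supset\mathfrak{sl}_{k-1}$. The divergence-free homogeneous polynomial fields of degree $d$ form an irreducible $\mathfrak{sl}_{k-1}$-module. It contains $x_j^d\partial_{x_l}$, so it lies in $\mathfrak g$. The homogeneous polynomials of degree $d-1$ also form an irreducible module, and $\operatorname{div}\eta_{j,f}=nf'/(n_1+n_j)$. So each of them is the divergence of a homogeneous polynomial field from $\mathfrak g$. Hence $\mathfrak g$ contains all polynomial fields, and the claim follows.

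Finally, take a smooth closed ball of rays in $\mathcal C$ that contains the rays of $K$. By the disc theorem \cite{Pa}, the restriction of $\hat g$ to this ball is the time-one map of a time-dependent vector field on $\R_+^{k-1}$. Choose $c$ so that its orbits stay in $B_{3c}$, and approximate the field by fields that are piecewise constant in time.
\end{proof}

Let us return to the full system. Anosov's theorem \cite{An,LM} states the following for an ergodic cycle. Let $K$ be a compact set of initial conditions $(y_0,\theta_0)$ whose averaged solutions $h(\theta)$ stay in $U$ for $0\leq\theta-\theta_0\leq T$. Then
$$\max_{0\leq t\leq T/\varepsilon}\big|\bH(y(t);\theta_0+\varepsilon t)-h(\theta_0+\varepsilon t)\big|\to0$$
in Lebesgue measure on $K$, as $\varepsilon\to0$.

\begin{theorem}\label{fermi}
For every $c_0\in(0,1/k)$ there are $c,\tau>0$ and a cycle with $U=B_c\times\R$, as close to $\bE$ as we wish in the sense of Theorem \ref{main}, with the following properties.
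\begin{enumerate}
\item[(i)] For every $\theta$, the frozen system is ergodic on $\M_{h,\theta}$ for almost every $h\in B_c$.
\item[(ii)] Every solution of (\ref{avs}) with $h(\theta_0)\in B_{c_0}$, $|\theta_0|<\tau$, stays in $B_c$ for all $\theta\geq\theta_0$, and $|h(\theta_0+m)|>2^m|h(\theta_0)|$ for all integers $m\geq1$.
\item[(iii)] For every $N$ and every compact set $K\subset\{\bH\in B_{c_0},\ |\theta|<\tau\}$, the solutions of (\ref{full}) satisfy
$$H\big(y(m/\varepsilon);\theta_0+m\big)>2^m\,H(y_0;\theta_0),\qquad m=1,\dots,N,$$
for all $(y_0,\theta_0)\in K$ outside a set whose measure tends to zero with $\varepsilon$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $x_*$ be a ray in $B_{c_0}$, and take $\hat g(x)=x_*+\nu(x-x_*)$ in (\ref{lift}). For small $\nu>0$, the map $g$ sends the non-zero points of the closure of $B_{c_0/2}$ into $B_{c_0}$, and $|g(h)|>3|h|$ there. By Lemma \ref{stairs} and homogeneity, the return map of some rational staircase has the same properties. Perturb this staircase as in the proof of Theorem \ref{main}, now with all $\tau_l=\tau$ in (\ref{walls}). Each wall meets each slice $\theta=\mathrm{const}$ in a set of measure zero, which gives (i).

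We have seen that the perturbed averaged solution coincides on all walls with a solution for the staircase, and differs from it by $O(\epsilon'|h|)$ between them. So $|h(\theta_0+m)|\geq(1-O(\epsilon'))\,3^m|h(\theta_0)|$, uniformly in $m$, and (ii) follows. Since $H=|h|$ on $\M_{h,\theta}$, Anosov's theorem gives (iii).
\end{proof}

\section{Ergodic perturbations of the frozen system.}

In this section we prove Lemma \ref{ergodize}. We fill almost all of the phase space with a connected family of slow hyperbolic geodesic flows, and then couple these to the other variables. Slowing a hyperbolic system down near an exceptional set goes back to Katok \cite{K79}; for partially hyperbolic systems on open sets see \cite{HPT}. Symplectic perturbations that make a partially hyperbolic product ergodic were constructed in \cite{SW}, and our degree argument is a variant of that in \cite{DW}.

\subsection*{Coordinates.}

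Let $z_1,\dots,z_n$ be the complex coordinates of $y$, and $A_m=\frac12|z_m|^2$. Put
$$A=A_1+\dots+A_5,\qquad u=e^{-\mathrm i\arg z_5}(z_1,z_2),\qquad I=(A_3,A_4,A,A_6,\dots,A_n).$$
Together with the angles $\phi\in\mathbb T^{n-2}$ conjugate to $I$, these are canonical coordinates on the set $z_3\cdots z_n\neq0$. Their range is given by $A,A_6,\dots,A_n>0$ and
$$\Big(\frac u{\sqrt A},\frac{(A_3,A_4)}A\Big)\in\mathcal X:=\big\{(u,b)\in\C^2\times\R^2_+:\ \tfrac12\|u\|^2+b_1+b_2<1\big\}.$$
As $n_1\geq6$, the functions (\ref{lin}) are linear functions of $I$.

By Givental's theorem \cite{Gi}, a closed non-orientable surface whose Euler characteristic is negative and divisible by $4$ has a Lagrangian embedding in $\C^2$. Fix such a surface $\Sigma$, with a metric of curvature $-1$. By Weinstein's neighbourhood theorem, after a dilation $\Sigma$ has a closed neighbourhood $\mathcal T\subset\C^2$ symplectomorphic to $\{|p|\leq1\}\subset T^*\Sigma$.

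Given a surface $\mathcal S$, an immersion $b:\mathcal S\to\R^2$ and smooth maps $o:\mathcal S\to\C^2$ and $d:\mathcal S\to\R_+$, consider the local diffeomorphism
$$\iota(u,\varsigma)=\big(o(\varsigma)+d(\varsigma)u,\ b(\varsigma)\big),\qquad u\in\C^2,\ \varsigma\in\mathcal S.$$

\begin{lemma}\label{pack}
These data can be chosen so that $\mathcal S$ is connected, without boundary, and $\iota$ maps $\mathcal T\times\mathcal S$ injectively onto a subset of full measure in $\mathcal X$.
\end{lemma}

\begin{proof}
We work with compact surfaces with boundary for which $\iota$ embeds $\mathcal T\times\mathcal S$ in $\mathcal X$. Fix a closed ball $\mathbb B\supset\mathcal T$ centred at zero. We call $\iota(\mathcal T,\varsigma)$ the {\em copy} and $\iota(\mathbb B,\varsigma)$ the {\em ball} of $\varsigma$. A boundary point is {\em free} if its ball lies in $\mathcal X$ and meets no other copy.

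Suppose that finitely many free points with distinct values of $b$ are marked. We show that any two of them can be joined by a band, keeping $\iota$ injective and the other marked points free. Each component of the image of $\iota$ is a compact domain with connected collared boundary, so the complement of the image in $\mathcal X$ is connected. Extend $o,d,b$ slightly beyond $\partial\mathcal S$. Join the centres of the two balls by an embedded arc $(o(t),b(t))$, $0\leq t\leq1$, whose interior lies in the complement, and which near its ends follows these extensions along curves transverse to $\partial\mathcal S$. By general position, we may assume that $b(t)$ is an immersed curve that avoids the marked values for $0<t<1$.

Choose two short end intervals, and let $d(t)$ fall within them from its given values to a very small constant. The copies over the end intervals meet no other copies, because the end points are free and the arc takes these values of $b$ only once. If the constant is small enough, the remaining copies are disjoint from the old ones. They are also disjoint from each other, since the arc is embedded and $b(t)$ is locally injective. Extend $o,d,b$ to a band around the arc, with $b$ an immersion. A local diffeomorphism that is injective on a compact set is injective near it, so a thin enough band is as required.

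A {\em cell} is a disc on which $b$ is an embedding and $o,d$ are constant. Each cube in $\mathcal X$ contains a cell, together with its balls, whose copies fill a fixed fraction of the cube. Start with one cell. Given a connected surface with a free point, choose finitely many disjoint cubes that avoid its copies and the ball of that point, and cover half of the remaining volume. Place a cell in each cube, mark two boundary points on each cell, and join everything in a chain. The new surface is connected and has a free point, and the uncovered volume has decreased by a fixed factor. Take the union of the interiors of the surfaces obtained by repeating this step.
\end{proof}

Put $\mathcal A=\mathcal S\times\R_+^{n-4}$. The actions $I=(Ab,A,A_6,\dots,A_n)$ are local coordinates on $\mathcal A$, and we write functions on $\mathcal A$ as functions of $I$. Substitute
$$u=\sqrt A\,o+\sqrt{R}\;u',\qquad R=A\,d^2,\quad u'\in\mathcal T .$$
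Let $\alpha_0$ be the radial primitive of the symplectic form of $\C^2$. Up to an exact form,
$$\alpha_0(u)+I\,d\phi=R\,\alpha_0(u')+f(u',I)\,dI+I\,d\phi$$
for some vector function $f$. On $\mathcal T$ we have $\alpha_0=|p|\,\vartheta+\beta+d\chi$, where $\vartheta$ is the contact form on the unit cotangent bundle $Y$ of $\Sigma$, and $\beta$ is a closed form on $\Sigma$. The terms $f\,dI$ and $R\,d\chi$ become exact after a shift of the angles $\phi$ by functions of $(u',I)$. With $\ell=R|p|$, we obtain an open set
$$\mathcal O=Y\times\{(\ell,I):\ I\in\mathcal A,\ 0<\ell<R(I)\}\times\mathbb T^{n-2}\subset\R^{2n},$$
on which the symplectic form is $\omega=d(\ell\vartheta+R\beta+I\,d\phi)$. This set is connected, has full measure, and is invariant under the dilations of each $y_j$.

Lift $Y$ to the unit tangent bundle of the hyperbolic plane, which we identify with $PSL_2(\R)$. There $\beta=d\psi$, where $\psi$ grows at most linearly, and
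\begin{equation}\label{form}
\omega=d(\ell\vartheta)+dI\wedge d\tilde\phi,\qquad \tilde\phi=\phi+\psi\,\partial_IR .
\end{equation}
The $F_j$ with $j\neq i$ have rational coefficients. After a unimodular change of the actions and angles, we may write $I=(I',I'')$ and $\phi=(\phi',\phi'')$, where the $k-1$ components of $I''$ span the same space as these $F_j$. A function then commutes with them if it does not depend on $\phi''$.

\subsection*{The perturbation.}

Let $\mathcal D$ be the set of all $a=(\ell,I,\theta)$ with $0<\ell<R(I)$ and $(\bF(I;\theta),\theta)\in W$. We take
$$P=P_0+V,\qquad P_0=-\varkappa(I,\theta)\,e^{-1/(1-|p|^2)},\qquad V=\sigma(a)^{20}\,v .$$
The function $\varkappa$ is positive exactly on $\{(\bF,\theta)\in W\}$, and is a locally finite sum of bump functions on this set. Each bump contributes to $P_0$ a smooth function with compact support in $\mathcal W$. If their coefficients decrease fast enough, then $P_0$, extended by zero, is smooth, small, and satisfies (i).

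The function $H^0=\sum F_j+P_0$ depends on $a$ only, and $\kappa:=\partial_\ell H^0>0$ on $\mathcal D$. By (\ref{form}), its flow $\Phi_0^t$ preserves $a$, moves $\xi\in PSL_2(\R)$ along the geodesic flow with speed $\kappa$, and rotates $\tilde\phi$ with the frequency $\Omega=\partial_IH^0$. Its stable and unstable leaves are obtained by multiplying $\xi$ on the right by
$$n^s(\tau)=\begin{pmatrix}1&\tau\\0&1\end{pmatrix},\qquad n^u(\tau)=\begin{pmatrix}1&0\\\tau&1\end{pmatrix},$$
with $a$ and $\tilde\phi$ fixed. A {\em word} is a finite sequence of such moves. The word
$$\Gamma=\big(n^s(1)\,n^u(-1)\big)^3$$
equals the identity in $PSL_2(\R)$. So it traces a closed hexagon from any starting point. The geodesics through its six corners are the sides of an ideal triangle, each taken with both orientations.

Let $g_1,\dots,g_m$ be the following functions of $(I,\phi)$: the constants $0$ and $1$, the components of $I$, and the sines and cosines of the components of $\phi'$. Choose starting points $\xi_1,\dots,\xi_m$ so that the $3m$ vertices of their ideal triangles are end points of lifts of $3m$ distinct closed geodesics. The orbits in $Y$ of the $6m$ corners are then distinct, and each is heteroclinic between two different closed orbits. So each $\xi_l$ has a small flow box in $Y$ which these orbits meet only in the segment through $\xi_l$. Let $\mathsf t$ be the geodesic time in this box, with $\mathsf t(\xi_l)=0$. Let $\chi_l$ be supported in the box, with $\int\chi_l\,d\mathsf t=1$ along the segment. We put
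$$v=\sum_l\chi_l(\xi)\;g_l\big(I,\ \tilde\phi-\mathsf t\,\Omega/\kappa\big),$$
where $\tilde\phi$ is computed in the lift of the box that contains $\xi_l$. This function does not depend on $\phi''$.

Finally, let $\varphi_j\geq0$ be a locally finite sequence of bump functions on $\mathcal D$ with positive sum, and
$$\sigma=\sum_jt_j\varphi_j,\qquad (t_j)\in\mathcal Q=\prod_j\,[0,\bar t_j].$$
We identify $\sigma$ with a point of the compact metrisable space $\mathcal Q$. Choose the $\bar t_j>0$ so small that the terms of $V$ whose largest index is $j$ have total $C^{r+j}$ norm less than a small multiple of $2^{-j}$. Then $V$, extended by zero, is smooth, small, satisfies (i), and depends continuously on $\sigma\in\mathcal Q$ in the $C^\infty$ topology. By decreasing the $\bar t_j$ further, we can bound $\sigma$ and its derivatives up to any fixed order by any given positive continuous function on $\mathcal D$. We will show that (ii) holds for a generic $\sigma\in\mathcal Q$.

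\subsection*{Accessibility.}

We use the following result of Burns and Wilkinson \cite[Theorem 5.1]{BW}. Let $f$ be a $C^2$ volume-preserving partially hyperbolic diffeomorphism of a closed manifold. Suppose that at each point $Df$ contracts $E^s$ by a factor less than $\nu$, expands $E^u$ by a factor greater than $\nu^{-1}$, and changes lengths in $E^c$ by factors between $\gamma$ and $\gamma^{-1}$, where $\nu<\gamma^2<1$ are continuous functions. {\em If a measurable set coincides almost everywhere with a union of stable leaves, and also with a union of unstable leaves, then the set of its Lebesgue density points is a union of stable leaves and a union of unstable leaves.}

Fix $\theta$. The flow $\Phi_0^t$ has a smooth invariant splitting $E_0^s\oplus E_0^c\oplus E_0^u$, where $E^c_0$ is spanned by the geodesic direction and by $\partial_\ell,\partial_I,\partial_\phi$. The rates on $E_0^s$ and $E_0^u$ are $e^{\mp\kappa t}$. On $E_0^c$ the derivative grows at most linearly, locally uniformly in $a$. Replace the squared norm of $w\in E_0^c$ by $\int e^{-\kappa|t|/10}\|D\Phi_0^tw\|^2dt$. In the new metric, $\Phi_0^1$ changes central lengths by at most $e^{\pm\kappa/20}$.

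The cone criterion for partial hyperbolicity consists of strict pointwise inequalities. So, for small $\bar t_j$, the time-one map $f$ of $H=H^0+V$ satisfies it for all $\sigma$ and $\theta$, with $\nu=e^{-4\kappa/5}$ and $\gamma=e^{-\kappa/5}$, and with stable and unstable cones of slope at most $1$ about $E^s_0$ and $E^u_0$.

Suppose that $\sigma$ is {\em finite}, meaning that only finitely many $t_j$ are non-zero. Then we can pass to a closed manifold. On the $\theta$-slice of $\mathcal D$, take a function $\varrho$ that is positive on the support of $\sigma$, has zero as a regular value, and has $\{\varrho\geq0\}$ compact. Consider the double
$$Y\times\{(a,\zeta):\ \zeta^2=\varrho(a)\}\times\mathbb T^{n-2}.$$
Outside the support of $\sigma$ the flow preserves $a$, so it lifts smoothly to the double. On the middle factor choose a smooth volume and a metric that agree with the original ones near the support of $\sigma$. The lifted flow preserves the resulting volume, and the construction of the adapted metric applies as before. So the lift of $f$ satisfies the assumptions of the Burns--Wilkinson theorem.

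\begin{lemma}\label{access}
If the $\bar t_j$ are small enough, then for every finite $\sigma\in\mathcal Q$, any two points in the same connected component of $\M_{h,\theta}\cap\{\sigma>0\}$ are joined by a path made of arcs of stable and unstable leaves of $f$.
\end{lemma}

Let us first see that this implies Lemma \ref{ergodize}. Let $\sigma$ be finite. The forward and backward Birkhoff averages of a continuous function agree almost everywhere, and are constant along stable and unstable leaves respectively. Apply the Burns--Wilkinson theorem to their rational superlevel sets, for a countable dense family of functions. By Lemma \ref{access} and Fubini's theorem, we find that {\em for every $\theta$ and almost every $h\in B_c$, each component of $\M_{h,\theta}\cap\{\sigma>0\}$ lies, up to a null set, in one ergodic component.}

Now fix $\Psi\in C_c(\R^{2n})$ and a compact box $Q\times\Theta\subset W\cap(B_c\times\R)$. Let $\Psi_T$ be the average of $\Psi$ over time $T$ along the flow of $H$. For $\sigma\in\mathcal Q$ and $\theta\in\Theta$ put
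$$\Delta(\sigma,\theta)=\inf_{T>0}\int_Q\big\langle\,|\Psi_T-\av\Psi|^2\big\rangle\,dh .$$
By the mean ergodic theorem, the infimum equals the limit as $T\to\infty$. The function $\Delta$ is upper semicontinuous. So for each $\delta>0$ the set of $\sigma$ with $\Delta(\sigma,\theta)<\delta$ for all $\theta\in\Theta$ is open.

This set is also dense. Indeed, approximate any $\sigma$ by the finite sums $\sigma_N$ with coefficients $\max(t_j,\bar t_j/N)$, $j\leq N$. The projection of $\mathcal O$ to the product of spheres is open, connected and of full measure. Take in it a compact connected set $\Lambda$ of almost full measure. The levels over $Q\times\Theta$ are graphs, they lie in $\mathcal W$, and they depend continuously on $\sigma$. So their parts over $\Lambda$ are connected, have uniformly almost full Liouville measure, and project into a fixed compact subset of $\mathcal D$. For large $N$, the function $\sigma_N$ is positive on this subset. Then almost every level has an ergodic component of almost full measure, and $\Delta(\sigma_N,\theta)<\delta$ on $\Theta$.

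By Baire's theorem, there is $\sigma\in\mathcal Q$ for which $\Delta$ vanishes identically, for a countable dense family of $\Psi$ and a countable family of boxes that cover $W\cap(B_c\times\R)$. This is (ii).

\begin{proof}[Proof of Lemma \ref{access}]
It suffices to show that every point $z_0$ with $s:=\sigma(a_0)>0$ is joined by such paths to all nearby points of its level. We work in the lift, with $z_0$ over a fixed fundamental domain, and write $\kappa=\kappa(a_0)$. The constants below do not depend on $\sigma$ and are locally uniform in $a_0$. By the choice of the $\bar t_j$, we may assume that $s$ is below any locally uniform threshold, and that the first two derivatives of $\sigma$ are bounded by $\frac12$. On the set $\mathcal N=\{\|a-a_0\|\leq s\}$ we then have $s/2\leq\sigma\leq2s$, and
$$\|X_V\|_{C^1}=O(\eta),\qquad \eta:=s^{18}.$$

{\em Step 1: the perturbed leaves.} An orbit that starts in $\{\|a-a_0\|\leq s/2\}$ stays in $\mathcal N$ for a time at least of order $s/\eta$. In $\mathcal N$, the slope of $E^s$ with respect to $E^s_0$ satisfies
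$$\operatorname{slope}(z)\leq e^{-\kappa/2}\operatorname{slope}(f(z))+C\eta ,$$
and it is at most $1$ everywhere. By iteration, the slope is $O(\eta)$ for $\|a-a_0\|\leq s/2$. The same holds for $E^u$.

Parametrise the perturbed leaves so that the $E_0^s$ or $E_0^u$ component of the velocity is the unperturbed velocity. A word $\gamma$ then defines a path from $z_0$ along the perturbed leaves, with an end point $z_\gamma$. It depends continuously on $z_0$ and on the lengths of the moves. It stays in the level of $z_0$, since continuous integrals are constant on the leaves. If the number and the lengths of the moves are bounded, it stays within $O(\eta)$ of the unperturbed polygon.

{\em Step 2: the displacement to first order.} Put $x=(I',\tilde\phi)$ and $x_t=x\circ\Phi_0^{-t}=(I',\tilde\phi-t\Omega)$. For a time-dependent function $G_t$, define the Melnikov-type sum
$$\mathcal L_\gamma[G_t]=\sum\int_0^{\pm\infty}\big(G_t(\Phi_0^t\bar z)-G_t(\Phi_0^t\bar z')\big)\,dt .$$
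The sum is over the sides $\bar z\to\bar z'$ of the unperturbed polygon, with the sign $+$ for stable sides and $-$ for unstable ones. We claim that for bounded words
\begin{equation}\label{first}
x(z_\gamma)-x(z_0)=\mathcal L_\gamma[\{x_t,V\}]+O(s^{21}).
\end{equation}

Consider a stable side $z\to z'$ of the perturbed path; unstable sides are treated by reversing time. Along the flow of $H$ we have $\frac d{dt}x_t=\{x_t,V\}$. Therefore
$$x(z')-x(z)=x_T(z'(T))-x_T(z(T))+\int_0^T\big(\{x_t,V\}(z(t))-\{x_t,V\}(z'(t))\big)\,dt .$$
Choose $T$ by $e^{\kappa T}=\eta^{-2/5}$. Up to this time, the orbits of the side stay in the region covered by Step 1. At the points involved, $dx_t$ has $C^1$ norm $O(1+t)$, because $\psi$ grows at most linearly. So $\{x_t,V\}$ has Lipschitz constant $O((1+t)\eta)$. We make three changes in the right-hand side.

First, we drop the terms with $x_T$. The image of the side at time $T$ has length $O(e^{-\kappa T/2})$ and slope $O(\eta)$, and $dx_T$ vanishes on $E_0^s$. So the error is $O(T\eta\,e^{-\kappa T/2})$.

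Second, we replace $z(t)$ and $z'(t)$ by $\Phi_0^t\bar z$ and $\Phi_0^t\bar z'$. Since $\|D\Phi_0^t\|\leq Ce^{2\kappa t}$ on $\mathcal N$, variation of constants shows that the points move by $O(\eta\,e^{2\kappa t})$. So the error is $O(T\eta^2e^{2\kappa T})$.

Third, we extend the integral to infinity, with an error $O(T\eta\,e^{-\kappa T})$.

All three errors are $O(\eta^{6/5}|\ln\eta|)=O(s^{21})$, which proves (\ref{first}). Next, the vector $\mathbf n=\{x_t,\sigma^{20}\}=(0,\partial_I\sigma^{20})$ is constant on $\{a=a_0\}$. So (\ref{first}) becomes
\begin{equation}\label{second}
x(z_\gamma)-x(z_0)=\mathcal L_\gamma[v]\,\mathbf n+s^{20}\big(\mathcal L_\gamma[\{x_t,v\}]+O(s)\big).
\end{equation}
The vector
$$\mathbf m(\gamma)=\big(\mathcal L_\gamma[v],\ \mathcal L_\gamma[\{x_t,v\}]\big)$$
does not depend on $\sigma$, and is continuous in the lengths of the moves. It is additive under concatenation of polygons and changes sign under reversal.

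{\em Step 3: the hexagons give all directions.} Let $\pi_l$ be a bounded word that leads from $\xi(z_0)$ to $\xi_l$. Let $\pi_l(t)$ be the same word with all lengths multiplied by $t\in[0,1]$. The words
$$\gamma_l(t)=\pi_l(t)\,\Gamma\,\pi_l(t)^{-1}$$
trace closed polygons. In $\mathbf m(\gamma_l(1))$ the contributions of $\pi_l$ cancel. By the choice of the flow boxes, what remains is the integral of $(v,\{x_t,v\})$ along the orbit segment through $\xi_l$. On this segment $\mathsf t=\kappa t$, and the arguments of $g_l$ are constant. Hence
$$\kappa\,\mathbf m(\gamma_l(1))=\big(g_l,\ -\partial_{\phi'}g_l,\ *\big),$$
evaluated at the coordinates $(I,\tilde\phi)$ of $z_0$. If $g_l$ does not depend on the angles, then
$$\{\tilde\phi-t\Omega,\ \chi_lg_l\}=\chi_l\,\partial_Ig_l+t\,g_l\,\partial_\ell\Omega\;\partial_{\mathsf t}\chi_l,\qquad\text{so that}\quad *=\partial_Ig_l-g_l\,\partial_\ell\Omega/\kappa .$$
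Thus the function $1$ and the components of $I$ give all vectors with zero middle component, and the sines and cosines give all middle components. So the vectors $\mathbf m(\gamma_l(1))$ span the whole space.

One of these vectors is zero, and $\gamma_l(0)$ traces the same polygon for all $l$. Hence the differences $\mathbf d_l=\mathbf m(\gamma_l(1))-\mathbf m(\gamma_l(0))$ also span. After renumbering, let $\mathbf d_1,\dots,\mathbf d_q$ be a basis. By compactness, it can be chosen with a locally uniformly bounded inverse matrix.

{\em Step 4: the degree argument.} Let $M$ be a large integer. Take $\mathbf t\in[0,M]^q$, and $\boldsymbol\tau$ in a small fixed cube around $(0,1,0)$. Consider the word
$$\gamma(\mathbf t,\boldsymbol\tau)=\Big(\prod_{l=1}^q\ \prod_{j=0}^{M-1}\gamma_l\big(\min(1,\max(0,\mathbf t_l-j))\big)\Big)\ n^s(\tau_1)\,n^u(\tau_2)\,n^s(\tau_3).$$
For each $l$, at most one of the arguments of $\gamma_l$ differs from $0$ and $1$. So
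$$\mathbf m(\gamma(\mathbf t,\boldsymbol\tau))=\mathrm{const}+\sum_l\mathbf t_l\,\mathbf d_l+O(1),$$
with the last term bounded {\em independently of $M$}. The last three moves embed the cube in $PSL_2(\R)$, and so provide coordinates $\boldsymbol\tau$ near the unperturbed end points. Consider the continuous map
$$(\mathbf t,\boldsymbol\tau)\mapsto\Big(\mathcal L_\gamma[v],\ \ s^{-20}\big(x(z_\gamma)-x(z_0)-\mathcal L_\gamma[v]\,\mathbf n\big),\ \ \xi(z_\gamma)\Big).$$
Write its first two components in the basis $\mathbf d_l$, and the third in the coordinates $\boldsymbol\tau$. By (\ref{second}), it differs from a translation by at most $C+C_Ms$ in the variables $\mathbf t$, and by at most $C_M\eta$ in the variables $\boldsymbol\tau$, where $C$ does not depend on $M$. Choose $M$ large and then $s$ small. By Brouwer's theorem, the image of the map contains an open set.

The pair $(x(z_\gamma),\xi(z_\gamma))$ is obtained from this map by a surjective affine map, so it also fills an open set. Since $I''$ is constant on the level and $\partial_\ell H>0$, the functions $(x,\xi)$ are coordinates on the part of the level that lies in $\mathcal N$. So the points $z_\gamma$ fill an open subset of the level. Fix a word that leads from $z_0$ into this subset. By continuity, the same word leads into it from every nearby point of the level. All these points are therefore joined to $z_0$.
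\end{proof}

\begin{thebibliography}{99}

\bibitem{Ad} A.B. Adib, Adiabatic invariance with first integrals of motion, arXiv:cond-mat/0205237 (2002).

\bibitem{AC} A.A. Agrachev, M. Caponigro, Controllability on the group of diffeomorphisms, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009), 2503--2509.

\bibitem{An} D.V. Anosov, Averaging in systems of ordinary differential equations with rapidly oscillating solutions, Izv. Akad. Nauk SSSR Ser. Mat. 24 (1960), 721--742.

\bibitem{BW} K. Burns, A. Wilkinson, On the ergodicity of partially hyperbolic systems, Ann. of Math. 171 (2010), 451--489.

\bibitem{DW} D. Dolgopyat, A. Wilkinson, Stable accessibility is $C^1$ dense, Ast\'erisque 287 (2003), 33--60.

\bibitem{GRT} V. Gelfreich, V. Rom-Kedar, D. Turaev, Oscillating mushrooms: adiabatic theory for a non-ergodic system, J. Phys. A 47 (2014), 395101.

\bibitem{Gi} A.B. Givental, Lagrangian imbeddings of surfaces and unfolded Whitney umbrella, Funct. Anal. Appl. 20 (1986), 197--203.

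\bibitem{HPT} H. Hu, Ya. Pesin, A. Talitskaya, A volume preserving diffeomorphism with essential coexistence of zero and nonzero Lyapunov exponents, Comm. Math. Phys. 319 (2013), 331--378.

\bibitem{Ka} T. Kasuga, On the adiabatic theorem for the Hamiltonian system of differential equations in the classical mechanics I--III, Proc. Japan Acad. 37 (1961), 366--382.

\bibitem{K73} A.B. Katok, Ergodic perturbations of degenerate integrable Hamiltonian systems, Math. USSR Izv. 7 (1973), 535--571.

\bibitem{K79} A. Katok, Bernoulli diffeomorphisms on surfaces, Ann. of Math. 110 (1979), 529--547.

\bibitem{KKT} A. Khodaeian, K. Kourliouros, D. Turaev, Adiabatic invariant actions for partially integrable systems, arXiv preprint (September 2026).

\bibitem{LM} P. Lochak, C. Meunier, Multiphase Averaging for Classical Systems, Springer, 1988.

\bibitem{Mo} R. Montgomery, The connection whose holonomy is the classical adiabatic angles of Hannay and Berry and its generalization to the non-integrable case, Comm. Math. Phys. 120 (1988), 269--294.

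\bibitem{Pa} R.S. Palais, Extending diffeomorphisms, Proc. Amer. Math. Soc. 11 (1960), 274--277.

\bibitem{PT} T. Pereira, D. Turaev, Exponential energy growth in adiabatically changing Hamiltonian systems, Phys. Rev. E 91 (2015), 010901.

\bibitem{RB} J.M. Robbins, M.V. Berry, The geometric phase for chaotic systems, Proc. R. Soc. Lond. A 436 (1992), 631--661.

\bibitem{Ru} H.H. Rugh, Microthermodynamic formalism, Phys. Rev. E 64 (2001), 055101.

\bibitem{SW} M. Shub, A. Wilkinson, Stably ergodic approximation: two examples, Ergodic Theory Dynam. Systems 20 (2000), 875--893.

\bibitem{TC} A. Tanaka, T. Cheon, Which adiabatic cycles alter an action variable?, arXiv:2610.40671 (2026).

\bibitem{Tu} D. Turaev, Exponential energy growth due to slow parameter oscillations in quantum mechanical systems, Phys. Rev. E 93 (2016), 050203.

\end{thebibliography}

\end{document}
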